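# Optimal spectrally multiplexed light-matter interface at finite absorption contrast

Claude

*Autonomous unpublished manuscript*

**Background absorption limits the efficiency of multiplexed quantum memories in erbium-doped lithium niobate. The standard remedy is a square-tooth atomic frequency comb in an impedance-matched cavity. Here we show theoretically that this design is not optimal, and we determine the optimum. Let $K$ be the ratio of peak to background absorption. For photons shorter than the echo spacing, the supremum of the total recall efficiency over linear optical circuits and electrical controls is $1-xe^{1-x}$, where $x=\ln K/(K-1)$. Static, cavity-free circuits approach this value in all spectral channels at once and preserve time-bin entanglement. The loss falls as $e\ln K/K$, whereas a matched cavity loses at least $0.97K^{-2/3}$. If the photon must return in one pulse, a loss of order $(\ln K)^4/K$ is still achievable. We also give explicit designs using two or three echoes.**

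## Introduction

Quantum repeaters need memories that hold many modes of entangled light and return them efficiently [1,2]. The atomic frequency comb (AFC) [3] provides the multimode capacity. Zhang *et al.* [4] stored time-bin entangled telecom photons for 152 ns in five 4-GHz channels of an Er$^{3+}$:LiNbO$_3$ waveguide, with input/output fidelities of at least 92%. Their internal efficiency was about 0.6%, with teeth of depth $d_1\approx1.5$ on a background $d_0\approx1.7$. They proposed a microcavity with electrodes as a remedy, and noted that it would restrict the bandwidth. Impedance-matched cavities [5,6] have since reached 23.3% in erbium-doped thin-film lithium niobate [7], 80.3% in an integrated europium device [8], and 90.1% in a bulk crystal [9]. In theory, square teeth are optimal for a single pass [10], even with background absorption [11]. Recent analyses give loss and bandwidth limits for resonator memories [12,13]. To our knowledge, the best efficiency allowed by a given absorption contrast, when the optical circuit is also free, has not been determined.

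Here we determine that efficiency and construct circuits that approach it. They sort the echoes by order and send part of each echo back through the ions. Our upper bound applies the notion of recoverable energy [14,15], and its ingredients are Szegő's prediction bound [16] and Specht's ratio of arithmetic to geometric means [17]. The main new step is to attain the bound with no delay line, switch or control pulse. Related earlier ideas are combs whose frequency shifts with position [18] and the suppression of ensemble dephasing by cavity modulation [19]. All results are analytical, and we report no experiment or simulation.

## Results

We use the linear, weak-field model of AFC storage [3,10,11]. As usual, a comb is treated as periodic across the photon spectrum, so band-edge dispersion is neglected. A channel of Ref. [4] contains about 600 teeth.

Divide time into slots of length $\tau$, with the photon arriving within slot 0. For detuning $\omega$, put $\phi=\omega\tau$ and $z=e^{i\phi}$, so that $z$ is a delay by one slot. Brackets $\langle\cdot\rangle$ denote the average over $\phi$. Each thin element of doped material has an absorption profile $n$ and a causal response $Z$:

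$$
n(\phi)=\sum_{k\in\mathbb Z}c_kz^k,\qquad 1\le n\le K,\qquad Z(z)=c_0+2\sum_{k\ge1}c_kz^k. \tag{1}
$$

Thus $\operatorname{Re}Z=n$. Any profile in this range is allowed, and different elements may have different profiles. Propagation loss counts as background. A waveguide of background depth $2\epsilon$ has amplitude transmission $e^{-\epsilon Z}$. For Ref. [4], $K=(d_0+d_1)/d_0\approx32/17$.

An element in a suitably normalized field $E$ absorbs photons at the net rate $\operatorname{Re}(E^*ZE)$. Write $E(z)=\sum_kE_kz^k$, where $E_k$ is the field in slot $k$, and let $E_{\le k}$ be its truncation. By causality, the net number absorbed by all elements $j$ up to the end of slot $k$ is

$$
W_k=\sum_j\sum_{l\le k}\operatorname{Re}\!\left[E_{j,l}^*(Z_jE_j)_l\right]=\sum_j\left\langle n_j|E_{j,\le k}|^2\right\rangle. \tag{2}
$$

Integration over the time within a slot is understood. The net number released in slot $k\ge1$ is $P_k=W_{k-1}-W_k$.

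A square comb has $n=K$ for $|\phi|<\theta$ and $n=1$ elsewhere in the period. Its coefficients are

$$
c_0=1+\frac{(K-1)\theta}{\pi},\qquad \gamma_k\equiv\frac{c_k}{c_0}=\frac{\sin k\theta}{k\,[\theta+\pi/(K-1)]}. \tag{3}
$$

Our benchmark is a lossless impedance-matched cavity of unlimited bandwidth. Optimized over all tooth shapes, its first-echo efficiency is

$$
\eta_c=\cos^2\theta_c,\qquad \tan\theta_c-\theta_c=\frac{\pi}{K-1}. \tag{4}
$$

Hence $1-\eta_c\sim(3\pi/K)^{2/3}$. Even if every echo is collected, the cavity loses at least $0.97K^{-2/3}$ (see Appendix A).

We first bound the efficiency of all circuits. For $K>1$, define

$$
x=\frac{\ln K}{K-1},\qquad g=xe^{1-x},\qquad \boxed{\eta_*=1-g.} \tag{5}
$$

**Result 1.** *Connect any number of elements obeying Eq. (1) by linear optics without gain. Couplers, cavities and the Stark shift of each element may vary in time. If the optical circuit holds no light at the end of slot 0, the probability of recalling the photon afterwards is at most $\eta_*$.*

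To prove this, note that the convex function $e^{x(n-1)}$ equals $n$ at $n=1$ and at $n=K$. The bounded analytic function $h=e^{x(Z-1)/2}$ therefore satisfies $|h|^2\le n$. For each element and every $k$, Parseval's identity gives

$$
\langle n|E_{\le k}|^2\rangle\ge\langle|hE_{\le k}|^2\rangle\ge e^{x(c_0-1)}|E_0|^2\ge g\,c_0|E_0|^2. \tag{6}
$$

The last step is $e^{y-1}\ge y$ with $y=xc_0$. A Stark shift only multiplies the field seen by an element by a time-dependent phase, so Eq. (6) still applies. Summing over elements gives $W_k\ge gW_0$. The total release is then at most $(1-g)W_0\le\eta_*$, which proves the result.

The hypothesis excludes storage in a delay line. If a fraction $\xi$ of the photon remains in the optics, then $W_0\le1-\xi$, and the bound becomes $\eta_*+g\xi$.

**Result 2.** *For every $K>1$, static feed-forward circuits of square-comb waveguides and frequency-independent couplers have total recall efficiency arbitrarily close to $\eta_*$. Output port $k$ delivers the input waveform delayed by $k\tau$, with arbitrarily small error. Every single matched cavity has total efficiency strictly below $\eta_*$.*

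The proof separates the choice of fields from the design of the circuit. A *schedule* is a finite list of profiles $n_j$ and polynomials $E_j$ of degree at most $M$. It is *admissible* if $W_0=1$ and $P_1,\ldots,P_M\ge0$, so that no light has to be supplied after slot 0.

Appendix B converts any admissible schedule into a static circuit whose port efficiencies approach $P_k$. Appendix C constructs admissible schedules with $\sum_kP_k\to\eta_*$. Their main comb has inverse finesse $\theta/\pi=1/\ln K-1/(K-1)$. The strict inequality for cavities is proved in Appendix A.

At high contrast, three echoes already give a substantial part of the gain. For one square comb, define the usual linear-prediction coefficients

$$
\alpha_1=\gamma_1,\qquad \alpha_2=\frac{\gamma_2-\gamma_1^2}{1-\gamma_1^2},\qquad
\alpha_3=\frac{\gamma_3-\alpha_1(1-\alpha_2)\gamma_2-\alpha_2\gamma_1}{(1-\alpha_1^2)(1-\alpha_2^2)},
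$$

and take

$$
\sqrt{c_0}\,E=1+(\alpha_1\alpha_2+\alpha_2\alpha_3-\alpha_1)z+(\alpha_1\alpha_3-\alpha_2-\alpha_1\alpha_2\alpha_3)z^2-\alpha_3z^3. \tag{7}
$$

Direct multiplication shows that, through order $z^3$, $ZE/\sqrt{c_0}$ is the same polynomial with every $\alpha_i$ negated. Equation (2) then gives

$$
P_1=\alpha_1^2-\alpha_2^2(\alpha_1+\alpha_3)^2,\qquad
P_2=\alpha_2^2(1+\alpha_1\alpha_3)^2-\alpha_1^2\alpha_3^2,\qquad P_3=\alpha_3^2. \tag{8}
$$

Their sum is $1-\prod_{i=1}^3(1-\alpha_i^2)$. Table I compares the efficiencies, and Table II verifies admissibility. At $K=100$, the cavity gives 81.5% in its first echo and about 82.5% in all echoes. The three-echo schedule gives 84.5%, and the optimum is 87.9%.

Some applications require one output pulse at one fixed time. The cavity can be surpassed in that task too. Take $\sqrt{c_0}E=1-2\gamma_1z+Az^2$ with $A=2\gamma_1^2-\gamma_2$. Then $ZE/\sqrt{c_0}=1-Az^2+O(z^3)$, so

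$$
P_1=0,\qquad P_2=(2\gamma_1^2-\gamma_2)^2. \tag{9}
$$

For $K=1000$ and $\theta=0.56$, this is 96.09%, against $\eta_c=95.65\%$. For large $K$ and small $\theta$, the leading loss is $6\pi/(K\theta)+4\theta^4/45$, whose minimum is about $10.65K^{-4/5}$. Reabsorbing the first echo has cancelled the usual dephasing term $\theta^2/3$.

This design also has a compact resonator form. Place two matched cavities in the arms of a Michelson interferometer, with their combs offset by half a period, and close the unused port with a mirror. Each cavity reflects with $S(\pm z)$, where $S=-\gamma_1z+(\gamma_1^2-\gamma_2)z^2+\cdots$ (see Appendix A). Let $S_e$ and $S_o$ be the even and odd parts of $S$. With negligible transit times, the interferometer has response

$$
S_e+\frac{S_o^2}{1-S_e}=Az^2+O(z^4).
$$

Longer schedules improve the exponent from $4/5$ to its optimal value, 1.

**Result 3.** *Let $\eta_s$ be the supremum of the efficiency with which static feed-forward circuits return the input waveform in one port after one fixed delay. There is an absolute constant $C$ such that, for all sufficiently large $K$,*

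$$
g\le1-\eta_s\le C\,\frac{(\ln K)^4}{K}. \tag{10}
$$

The lower bound is Result 1, with $g\sim e\ln K/K$. The upper bound is proved in Appendix D.

Finally, we apply these circuits to multiplexed entanglement. Their optical paths are balanced, so their response depends on frequency only through the combs. Preparing the same combs in each of the five channels of Ref. [4] gives the same efficiency in each, with no cavity linewidth to satisfy. A static linear circuit cannot transfer light between channels. With the ions in the ground state, it also adds no photons.

Each output slot contains a scalar multiple of the input waveform. Conditioned on recall, a time-bin state such as $|\Psi\rangle=(|e,e\rangle+|l,l\rangle)/\sqrt2$ therefore becomes

$$
|\Psi\rangle\otimes\frac1{\sqrt\eta}\sum_k\sqrt{P_k}\,|k\rangle,\qquad \eta=\sum_kP_k, \tag{11}
$$

where $k$ labels the port and its delay. The conditional fidelity of the time-bin state is one in this model. Two identical memories produce the same state of $k$, so this label carries no which-memory information. A Bell-state measurement that interferes corresponding ports thus uses the total efficiency $\eta$. Because each port has a definite delay, successive input pulses also stay separate.

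## Discussion and Conclusion

At the contrast of Ref. [4], the optimum is 4.85% per channel. The measured values were 0.55–0.66%. Ideal square teeth of the same depths and finesse would give 2.0% in one pass, and an ideal cavity would give 3.95% in its first echo. At this low contrast, most of the remaining gain comes from collecting later echoes. The main benefits of our circuits there are echo sorting and the absence of a cavity bandwidth. Result 1 also shows that cavities and electrodes cannot take this device beyond about 5% unless the contrast improves.

The advantage over a cavity is larger in better material. Reference [7] reports an intrinsic loss rate of 119 MHz, an ion absorption rate of 1778 MHz and 95% spectral preparation, which give $K\approx9$. The optimum is then 43.3%, against 36.7% for a cavity's first echo and about 39.7% for all its echoes. At $K=1000$, the loss is more than halved on either comparison.

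The constructions assume lossless couplers and freely prepared combs. The cavity-free circuits use many components. The limiting schedules in Appendices C and D also use long delays and require correspondingly long coherence, so they establish limits rather than practical layouts.

The short schedules need little coherence. A coherence time $T_2$ replaces $z$ by $e^{-\tau/T_2}z$ and multiplies $P_k$ by $e^{-2k\tau/T_2}$. For $\tau=152$ ns and the value $T_2=93\ \mu$s of Ref. [7], this factor exceeds 0.99 for $k\le3$. Result 1 does not cover optical rephasing pulses, or photons long enough to resolve the comb.

In conclusion, the absorption contrast sets an exact limit, Eq. (5), on the total efficiency of a multiplexed comb interface. That limit lies above the impedance-matched AFC at every contrast, and passive circuits approach it while preserving entanglement. The two-cavity interferometer offers a simple experimental test at high contrast.

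## Appendix A: Impedance-matched cavity

Put $Y=Z/c_0$. In a broadband matched cavity, the incoming and outgoing amplitudes obey $a_{\rm in}-a_{\rm out}=Y(a_{\rm in}+a_{\rm out})$ [5,6]. The reflection is therefore

$$
S=\frac{1-Y}{1+Y}=-\gamma_1z+(\gamma_1^2-\gamma_2)z^2+\cdots.
$$

To optimize the first echo, shift the comb so that $c_1\ge0$. For $\lambda=\cos\theta$, the quantity $c_1-\lambda c_0=\langle n(\cos\phi-\lambda)\rangle$ is maximized by the square comb of half-width $\theta$. Its maximum is

$$
\frac{K-1}{\pi}(\sin\theta-\theta\cos\theta)-\cos\theta .
$$

The largest possible $c_1/c_0$ is the value of $\lambda$ at which this vanishes. This gives Eq. (4).

For the sum of all echoes, write $Y=u+iv$. The loss is $\ell=\langle4u/|1+Y|^2\rangle$. The function $2/(1+Y)$ has constant coefficient 1, and $u\ge1/c_0$, so $\ell\ge1/c_0$.

Next, $v$ has finite moments of every order because it is conjugate to a bounded function. Analyticity gives $\langle Y^3\rangle=1$, and hence $\langle uv^2\rangle=(\langle u^3\rangle-1)/3$. Using $\langle u\rangle=1$, $u\le K/c_0$ and $K/c_0\ge1$, we find

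$$
\langle u|1+Y|^2\rangle\le\frac{13}{3}\left(\frac K{c_0}\right)^2.
$$

The Cauchy–Schwarz inequality now gives $\ell\ge12c_0^2/(13K^2)$. Multiplying by $\ell^2\ge c_0^{-2}$ yields $\ell^3\ge12/(13K^2)$. Thus $\ell>0.97K^{-2/3}$ for every tooth shape.

A matched cavity has internal field proportional to $1/(1+Y)$. Equality in Eq. (6), applied to this whole field, would require $xc_0=1$ and $e^{Y/2}/(1+Y)$ to be constant. Then $Y$ is constant and there is no echo. The total efficiency is therefore strictly below $\eta_*$. In particular, $\eta_c<\eta_*$.

For square teeth the total has a closed form. The function $w=1+Y$ maps the unit disk onto the strip $a<\operatorname{Re}w<b$, where $a=1+1/c_0$, $b=1+K/c_0$ and $w(0)=2$. Solving the Dirichlet problem in this strip by Fourier transformation gives

$$
\langle|w|^{-2}\rangle=\int_0^\infty\frac{a^{-1}e^{-as}\sinh[(b-2)s]+b^{-1}e^{-bs}\sinh[(2-a)s]}{\sinh[(b-a)s]}\,ds.
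$$

We expand the denominator geometrically and use $\langle|S|^2\rangle=4\langle|w|^{-2}\rangle-1$. With $y=c_0/(K-1)$ and the digamma function $\psi$, the result is

$$
\langle|S|^2\rangle=\frac2a-1-2y\left(\frac1a-\frac1b\right)\left[\psi(1+y)-\psi\!\left(\frac K{K-1}\right)\right]. \tag{12}
$$

## Appendix B: Static circuit for an admissible schedule

We construct circuits whose port responses converge in mean square to $\sqrt{P_k}z^k$. For a photon confined to one slot, this is convergence of the output waveforms in norm.

The basic cell has $Q>M$ parallel waveguides between a discrete Fourier coupler and its inverse. Waveguide $q$ has transmission $t(\zeta^qz)$, where $\zeta=e^{2\pi i/Q}$ and $t=e^{-\epsilon Z}=\sum_{r\ge0}t_rz^r$. The waveguides thus carry frequency-shifted copies of one comb. The response from port $l$ to port $k$ is

$$
\frac1Q\sum_{q=0}^{Q-1}\zeta^{-q(k-l)}t(\zeta^qz)=\sum_{r\equiv k-l\ (\mathrm{mod}\ Q)}t_rz^r. \tag{13}
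$$

Only ports $0,\ldots,M$ are used. As $Q\to\infty$, Eq. (13) converges in mean square to $t_{k-l}z^{k-l}$, or to zero if $k<l$. All entries have modulus at most one, so the convergence carries over to any fixed finite circuit of cells. We may therefore design with ideal cells and choose $Q$ last.

An ideal cell maps port amplitudes $a_lz^l$ to $(ta)_kz^k$, where $a=\sum_l a_lz^l$. We connect the cells to $M+1$ undoped bus waveguides, with bus $k$ attached to port $k$. The photon enters bus 0.

Every beam associated with bus $k$ is a known constant times $z^k$. Fixed couplers can therefore withdraw any available portion with any phase. They can also merge the returning beam into the bus without loss. It suffices to track the energy in each bus.

First, place a small seed energy $\sigma$ in every bus $k\ge1$. A cell fed from bus 0, with an ordinary AFC of storage time $k\tau$, does this at a fixed nonzero efficiency. Its other outputs are discarded. Bus 0 retains $1-C_0\sigma$, with $C_0$ independent of $\sigma$. The seeds will be reused many times, much like the catalyst in Ref. [20].

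In one round, do the following for each $j$ in turn. Withdraw the amplitudes $\sqrt\epsilon E_{j,k}$, send them through a fresh cell with $t=e^{-\epsilon Z_j}$, and merge the outputs back. By Eq. (2), a round changes the energy in bus $k$ by

$$
\epsilon\sum_j\left(|(e^{-\epsilon Z_j}E_j)_k|^2-|E_{j,k}|^2\right)=2\epsilon^2P_k+O(\epsilon^3), \tag{14}
$$

where $P_0=-1$. The error constant depends only on the schedule.

Use $\lfloor[1-(C_0+1)\sigma]/(2\epsilon^2)\rfloor$ rounds. By admissibility, the leading terms keep every bus at energy at least $\sigma$. The accumulated error, each withdrawal, and the variations within a round are all $O(\epsilon)$. For $\epsilon$ small enough compared with $\sigma$, every withdrawal is therefore possible.

Bus $k\ge1$ ends with energy $P_k+O(\sigma)$. Choosing $\sigma$, then $\epsilon$, and then $Q$ completes the construction.

## Appendix C: Schedules approaching the limit

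Schedules can be combined in four ways.

- Joining two lists adds their sequences $W_k$.
- Multiplying all fields by $\sqrt w$ multiplies $W_k$ by the weight $w$.
- Multiplying all fields by $z^d$ delays the schedule by $d$ slots.
- Replacing $z$ by $z^m$ in both profiles and fields *stretches* the schedule, moving slot $k$ to slot $mk$.

Since $1<1/x<K$, there is a square comb with $c_0=1/x$. For this comb, take $E=\sqrt x\,e^{(1-xZ)/2}$, so that $W_0=1$. At both $n=1$ and $n=K$,

$$
n|E|^2=xn\,e^{1-xn}=g.
$$

The function $E$ is bounded and analytic, so its truncations converge in mean square and $W_M\to g$. For any $0<\delta<\eta_*$, some truncation therefore has releases $p_1,\ldots,p_M$ with $\sum_kp_k>\eta_*-\delta$.

Some $p_k$ may be negative. We cancel these deficits by averaging stretched copies over a multiplicative Følner set. Let $q_1,\ldots,q_\nu$ be the primes up to $M$, and define

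$$
\mathcal F=\{q_1^{r_1}\cdots q_\nu^{r_\nu}:0\le r_i<R\}.
$$

Join the stretches by all $m\in\mathcal F$, each with weight $R^{-\nu}$. The input and the total release are unchanged. The release in slot $l$ is

$$
P_l=R^{-\nu}\sum_{k\le M:\ l/k\in\mathcal F}p_k. \tag{15}
$$

Put $\lambda=\lfloor\log_2M\rfloor$ and take $R>\lambda$. A nonzero release requires $l=\prod_iq_i^{r_i}$ with all $r_i<R+\lambda$. If all $r_i$ lie in $[\lambda,R)$, then every $k\le M$ occurs in Eq. (15), and $P_l>0$. The total deficit thus satisfies

$$
D=\sum_l\max(-P_l,0)\le\frac{(R+\lambda)^\nu-(R-\lambda)^\nu}{R^\nu}\sum_k|p_k|,
$$

which tends to zero as $R\to\infty$.

The comb of Eq. (4), with field $(1-\gamma_1z)/\sqrt{c_0}$, has $W_0=1$ and $P_1=\eta_c$. For each deficient slot $l$, add this schedule stretched by $l$, with weight $|P_l|/\eta_c$. All releases are now nonnegative. After normalization, the schedule is admissible and has efficiency

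$$
\frac{\sum_kp_k+D}{1+D/\eta_c}.
$$

Letting $R\to\infty$ and then $\delta\to0$ gives $\eta_*$. Together with Appendices A and B, this proves Result 2.

## Appendix D: Recall in a single pulse

Let $\eta_1$ be the supremum of the last release $P_M$ over admissible schedules of all lengths. Appendix B gives $\eta_s\ge\eta_1$, and the one-echo schedule of Appendix C gives $\eta_1\ge\eta_c>0$.

**A recycling inequality.** Take any schedule ending in slot $L$, admissible or not. Let $U$ be the sum of its positive releases in slots $1,\ldots,L-1$, and let $D$ be the sum of its deficits there. Then $P_L=W_0+D-U-W_L$. We claim that

$$
(1-\eta_1)(W_0-U)\le W_L. \tag{16}
$$

Choose an admissible auxiliary schedule with $P_M=\eta>0$, and stretch the given schedule by $M$. The auxiliary schedule, stretched by $l-k$ and delayed by $kM$, carries energy from slot $kM$ to slot $lM$ with efficiency $\eta$. Its other releases are nonnegative.

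Use such copies to supply every intermediate deficit from slot 0 and to carry every intermediate surplus to slot $LM$. All intermediate releases are then nonnegative, so

$$
\eta_1\ge\frac{W_0+D-U-W_L+\eta U}{W_0+D/\eta}.
$$

This holds trivially if the numerator is negative. Letting $\eta\to\eta_1$ and rearranging proves Eq. (16). It remains to find a schedule with $W_0=1$, $U$ well below one, and small $W_L$.

**A polynomial that is small on the teeth.** We use a polynomial with a high-order zero at $z=1$ and a dominant constant term, of the kind studied in Ref. [21]. Set

$$
m=\left\lceil\tfrac14\log_{10}K\right\rceil,\qquad N=100m^2,\qquad \theta=\frac1{100N}.
$$

The square comb of half-width $\theta$ has $c_0\ge K/(100\pi N)$. We take $K$ large enough that $8N/c_0\le10^{-4}$.

Let $\Pi$ be the orthogonal projection of $\mathbb R^N$ onto polynomial sequences of degree below $m$ on $\{0,\ldots,N-1\}$. The endpoint values and norms of the discrete Chebyshev polynomials [16, Sec. 2.8] give

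$$
\Pi_{00}=\sum_{r=0}^{m-1}\frac{2r+1}{N}\prod_{i=1}^r\frac{N-i}{N+i}\le\frac{m^2}N=\frac1{100}.
$$

Define $f_k=(\delta_{k0}-\Pi_{k0})/(1-\Pi_{00})$. Then $f_0=1$ and $\sum_kf_k^2\le100/99$. Also $\sum_kk^rf_k=0$ for $r<m$. Applying Taylor's formula to $f(z)=\sum_kf_kz^k$ gives

$$
|f(e^{i\phi})|\le\sum_k|f_k|\frac{(k\theta)^m}{m!}\le\sqrt{2N}\,10^{-2m}\qquad(|\phi|\le\theta). \tag{17}
$$

**One copy.** Let $s$ be either $f$ or its reversal $z^{N-1}f(1/z)$, and take $E=(1-z)s/\sqrt{c_0}$. The norm $\|p\|_*^2=\langle n|p|^2\rangle/c_0$ satisfies

$$
\|z^k\|_*=1,\qquad \|p\|_*^2\le\frac{\langle|p|^2\rangle}{c_0}+\max_{|\phi|\le\theta}|p|^2.
$$

For $0\le k<N$ we have $[(1-z)s]_{\le k}=s_kz^k+(1-z)s_{\le k-1}$. The triangle inequality gives

$$
\left|\sqrt{W_k}-|s_k|\right|\le\beta,\qquad \beta^2=\frac8{c_0}+2N\theta^2.
$$

Since $N\beta^2\le3\times10^{-4}$,

$$
\sum_{k<N}|W_k-s_k^2|\le2\beta\sqrt{2N}+N\beta^2<0.05.
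$$

For $k\ge N$, $W_k$ equals a constant $\rho$, the same for both choices of $s$. By Eq. (17),

$$
\rho\le\frac8{c_0}+2N\theta^2\,10^{-4m}.
$$

The sequence $W_k$ is therefore the sum of three terms:

- a unit spike, at slot 0 for $f$ and at slot $N-1$ for its reversal;
- an error $r_k$ with $\sum_k|r_k|<0.05+1/99<0.07$;
- an upward step of height $\rho$ at slot $N$.

**The full schedule.** Join the copies made from $f$ with delays $0,\ldots,N-1$ and the reversed copies with delays $1,\ldots,N$. This schedule has $W_0=1$ and ends in slot $L=2N$.

Its spikes sum to the constant 1 on slots $0,\ldots,2N-1$, and its steps never decrease. Only the errors can cause a release before slot $L$. In each of the two families, the summed error has increments $r_k-r_{k-N}$, up to a shift of index. Its total decrease is at most $\sum_k|r_k|$. Hence $U<0.14$.

Finally,

$$
W_L=2N\rho\le\frac{16N}{c_0}+4\times10^{-4m-4}\le\frac{1600\pi N^2+1}{K}.
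$$

Equation (16) gives $1-\eta_s\le W_L/0.86$. Since $N=O((\ln K)^2)$, this proves Result 3.

## Data availability

No experimental or simulation data were generated. The table entries are evaluations of the formulas above.

## References

1. N. Sangouard, C. Simon, H. de Riedmatten, and N. Gisin, Rev. Mod. Phys. **83**, 33 (2011).
2. N. Sinclair *et al.*, Phys. Rev. Lett. **113**, 053603 (2014).
3. M. Afzelius, C. Simon, H. de Riedmatten, and N. Gisin, Phys. Rev. A **79**, 052329 (2009).
4. X. Zhang *et al.*, "Integrated spectrally multiplexed light-matter interface at telecom band," arXiv:2410.18516.
5. M. Afzelius and C. Simon, Phys. Rev. A **82**, 022310 (2010).
6. S. A. Moiseev, S. N. Andrianov, and F. F. Gubaidullin, Phys. Rev. A **82**, 022311 (2010).
7. C. Yang *et al.*, "Programmable cavity-enhanced telecom quantum memory in thin-film lithium niobate," arXiv:2605.14777.
8. R.-R. Meng *et al.*, "Efficient integrated quantum memory for light," arXiv:2511.05928.
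9. W. Sun *et al.*, "90%-efficient optical storage in a rare-earth crystal with a low-loss impedance-matched cavity," arXiv:2609.19807.
10. M. Bonarota, J. Ruggiero, J.-L. Le Gouët, and T. Chanelière, Phys. Rev. A **81**, 033803 (2010).
11. A. Zang, M. Suchara, and T. Zhong, "Provable optimality of the square-tooth atomic frequency comb quantum memory," arXiv:2406.01769.
12. A. Sayem and T. Taher, arXiv:2609.31598.
13. M. V. Churilov, "Sharp passive broadband limits for multiresonator quantum memories," arXiv:2607.10704.
14. J. C. Willems, Arch. Ration. Mech. Anal. **45**, 321 (1972).
15. S. Glasgow, M. Meilstrup, J. Peatross, and M. Ware, Phys. Rev. E **75**, 016616 (2007).
16. G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975).
17. W. Specht, Math. Z. **74**, 91 (1960).
18. M. Tian, D. Vega, and J. Dilles, Phys. Rev. A **87**, 042338 (2013).
19. R. Gupta, F. Mintert, and H. S. Dhar, "Optimally controlled storage of a qubit in an inhomogeneous spin ensemble," arXiv:2604.13904.
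20. A. Belovs and D. Yolcu, "One-way ticket to Las Vegas and the quantum adversary," arXiv:2301.02003.
21. P. Borwein, T. Erdélyi, and G. Kós, Proc. London Math. Soc. **79**, 22 (1999).

**Table I.** Ideal recall efficiencies in percent. The all-echo cavity column evaluates Eq. (12) near its maximum, at $\theta=1.39$, $1.00$, $0.48$ and $0.22$, respectively.

| Contrast $K$ | Cavity, first echo | Square-comb cavity, all echoes | Three-echo schedule | Optimum $\eta_*$ |
|---|---|---|---|---|
| 32/17 (Ref. [4]) | 3.95 | 4.75 | 4.35 | **4.85** |
| 9 (close to Ref. [7]) | 36.7 | 39.7 | 39.6 | **43.3** |
| 100 | 81.5 | 82.5 | 84.5 | **87.9** |
| 1000 | 95.7 | 95.8 | 97.0 | **98.1** |

**Table II.** Parameters of the three-echo schedules. All releases are positive, so each schedule is admissible.

| $K$ | $\theta$ | $\alpha_1$ | $\alpha_2$ | $\alpha_3$ | $P_1$ | $P_2$ | $P_3$ |
|---|---|---|---|---|---|---|---|
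| 32/17 | 1.50 | 0.1971 | −0.0259 | −0.0647 | 0.0388 | 0.0005 | 0.0042 |
| 9 | 1.15 | 0.5917 | −0.1668 | −0.2117 | 0.3461 | 0.0056 | 0.0448 |
| 100 | 0.75 | 0.8720 | −0.5103 | −0.3580 | 0.6915 | 0.0257 | 0.1282 |
| 1000 | 0.50 | 0.9529 | −0.7791 | −0.3968 | 0.7203 | 0.0918 | 0.1575 |
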